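# Short proofs of the Benedetti–Seccia–Varbaro theorems on determinantal facet ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Seccia and Varbaro proved that determinantal facet ideals of semi-closed complexes have squarefree initial ideals and are F-pure. They also characterized unit-interval complexes by a Gröbner basis condition. We give short proofs of both theorems over every field, using only linear algebra and textbook facts about Gröbner bases. In the first proof, a count of the cells in a rectangle replaces the theory of Knutson ideals. We also prove their four main theorems on Hamiltonian paths and cycles.

## 1. Statements, earlier work, and what is new

Let $K$ be a field and $1\le d<n$. Let $X=(x_{ij})$ be a matrix of indeterminates with rows $0,\dots,d$ and columns $1,\dots,n$, and put $S=K[X]$. A term order is *diagonal* if the leading term of every minor is the product of its main diagonal.

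We write $[s,t]=\{s,\dots,t\}$. Sets of size $d+1$ are written $A=\{a_0<\dots<a_d\}$, $B=\{b_0<\dots<b_d\}$, and so on, and $A\le B$ means $a_i\le b_i$ for all $i$. Let $[A]$ be the maximal minor on the columns $A$, and let $x_A=\prod_i x_{ia_i}$ be its diagonal monomial.

We identify a pure $d$-dimensional complex $\Delta$ on $[1,n]$ with its set of facets. Its *determinantal facet ideal* is $J_\Delta=([A]:A\in\Delta)$. Put
$$\Gamma_A=\{B\le A: b_0=a_0\},\qquad \Gamma^A=\{B\ge A: b_d=a_d\}.$$
With respect to its given labeling, $\Delta$ is

- *semi-closed* if each $A\in\Delta$ satisfies $\Gamma_A\subseteq\Delta$ or $\Gamma^A\subseteq\Delta$;
- *unit-interval* if, for each $A\in\Delta$, all $(d+1)$-subsets of $[a_0,a_d]$ are facets;
- *traceable* if $[s,s+d]\in\Delta$ for $1\le s\le n-d$.

It is *strongly connected* if every vertex lies in a facet and any two facets are joined by a sequence of facets in which neighbours share $d$ vertices.

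The two principal results of [BSV] are the following.

**Theorem A** ([BSV, Main Theorem VI]). *If $\Delta$ is semi-closed, then $\operatorname{in}(J_\Delta)$ is squarefree for every diagonal order, and $J_\Delta$ is radical. If $\operatorname{char}K=p>0$, then $S/J_\Delta$ is F-split, hence F-pure.*

**Theorem B** ([BSV, Main Theorems V and III]).

1. *If $\Delta$ is unit-interval, its minors $[A]$, $A\in\Delta$, form a Gröbner basis for every diagonal order.*
2. *If $\Delta$ is traceable and its minors form a Gröbner basis for some diagonal order, then $\Delta$ is unit-interval.*
3. *If $\Delta$ is unit-interval and strongly connected, then it is traceable.*

*Thus a strongly connected complex is unit-interval if and only if, in the same labeling, it is traceable and its minors form a Gröbner basis for the diagonal orders.*

### Earlier proofs

In [BSV], Theorem A is proved by showing that $J_\Delta$ is a Knutson ideal. The proof has three inputs:

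- Knutson's theorem [K], extended to all fields by Seccia [S1].
- Seccia's theorem that ideals of minors on adjacent columns are Knutson ideals [S2]. Its proof is an induction through primary decompositions, using the primality and heights of determinantal ideals.
- The theory of algebras with straightening law [BV].

The Knutson property has since been extended to unmixed ladder ideals and to poset ideals of minors [DMNSV].

Part 1 of Theorem B is deduced in [BSV] from [S2] and Sturmfels's theorem [St]. It was obtained independently by Almousa and VandeBogert [AV], who also use the known Gröbner basis of the ideal of all maximal minors. Khosh-Ahang Ghasr [Kh] gave a direct proof, for a larger class of complexes, by computing leading terms of S-polynomials case by case. I know of no proof of part 2 other than that in [BSV].

### What is new

The statements are not new. The contribution is the following simplification of their proofs.

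For Theorem A, we check directly that one explicit Frobenius splitting preserves $J_\Delta$ (Lemma 2). We use no Knutson ideals, primary decompositions, symbolic powers or Fedder's criterion. We never need to know that determinantal ideals are prime, or what their heights are. Only $J_\Delta$ itself has to be reduced modulo $p$, and this is linear algebra.

For Theorem B, part 1 follows from one ratio of monomials, with no computation of leading terms of S-polynomials. In part 2, a specially chosen term order makes the required leading term evident, and a short induction finishes the proof. In part 3, a separation argument replaces the analysis of shortest dual paths.

Several ideas are borrowed, and all are proved here.

- The splitting and its effect on leading terms come from [K, S2].
- The principle that maximal order of vanishing forces compatibility with a splitting is due to Lakshmibai, Mehta and Parameswaran [LMP]. Versions using symbolic powers appear in [KV] and, for determinantal ideals, in [DMN, DMNSV].
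- Lemmas 1 and 3 are versions of lemmas in [BSV]. We prove Lemma 1 by Hodge's exchange argument [H].
- Identity (4) is classical and is also used in [Kh].

## 2. Proof of Theorem A

Let $W$ be an interval of $w$ columns, let $X_W$ be the corresponding submatrix, and let $0\le r\le\min(d,w-1)$. Define $P(W,r)\subset S$ as the kernel of the substitution $X_W\mapsto UV$, where $U$ and $V$ are matrices of new indeterminates of sizes $(d+1)\times r$ and $r\times w$. The other variables are left unchanged.

As the kernel of a map to a domain, $P(W,r)$ is prime. It contains every minor with more than $r$ columns in $W$, and no $r$-minor of $X_W$. Its elements vanish at every matrix, over any extension field, whose columns in $W$ have rank at most $r$.

**Lemma 1.** *For every $(d+1)$-set $A$,*
$$J_{\Gamma_A}=\bigcap_{r=0}^dP([a_0,a_r],r),\qquad J_{\Gamma^A}=\bigcap_{r=0}^dP([a_{d-r},a_d],r).$$

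*Proof.* Reversing the columns exchanges the two formulas, so we prove the first. After a cyclic shift of the columns we may assume $a_0=1$, so that $\Gamma_A=\{B\le A\}$. Each $B\le A$ has more than $r$ elements in $[1,a_r]$, which gives the inclusion $\subseteq$.

For the reverse inclusion, extend $X$ to $Z=(X\,|\,Y)$, with $Y$ a square matrix of new indeterminates. Call a product $[B_1]\cdots[B_N]$ of maximal minors of $Z$ *standard* if $B_1\le\dots\le B_N$.

Every product of $N$ maximal minors is a linear combination of standard products with $N$ factors. Indeed, suppose that two consecutive factors $[B][C]$ have $b_k>c_k$. Regard $[C]$ as an alternating form in its first $k+1$ columns, and $[B]$ as one in its last $d-k+1$ columns. The exterior product of these forms has degree $d+2$, so it vanishes. Evaluating it at the columns
$$c_0<\dots<c_k<b_k<\dots<b_d$$
expresses $[B][C]$ as a signed sum of products $[B'][C']$ with $\sum b'_i<\sum b_i$. This substitution lexicographically decreases the sequence of index sums of the factors, so the process terminates.

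Now let $f$ lie in the intersection. Up to sign, $1$ and all the $x_{ij}$ are maximal minors of $(X\,|\,I)$. Hence $f=g(X\,|\,I)$, where $g$ is a linear combination of distinct standard products, each with the same number $N\ge1$ of factors. The terms with $B_1\le A$ contribute an element of $J_{\Gamma_A}$. Remove these terms from $g$ and subtract their contribution from $f$. We show that no term remains.

Suppose one does, with first factor $[E]$, so that $E\not\le A$. Form $Z'=(X'\,|\,Y')$ by setting $z_{ij}=0$ whenever $j<e_i$. The columns of $Z'$ to the left of $e_r$ vanish in rows $r,\dots,d$, so they have rank at most $r$. Thus $[B](Z')=0$ unless $B\ge E$. If $B\ge E$, then $[B](Z')$ has leading monomial $z_B$ in a diagonal order. In particular $\det Y'\ne0$.

Some $r$ satisfies $a_r<e_r$. The first $a_r$ columns of $Y'^{-1}X'$ therefore have rank at most $r$, and
$$g(Z')=(\det Y')^N f(Y'^{-1}X')=0 .$$
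But at least one term of $g$ survives in $g(Z')$. The surviving terms have distinct leading monomials $z_{B_1}\cdots z_{B_N}$, because sorting the column indices in each row recovers the chain $B_1\le\dots\le B_N$. So $g(Z')\neq0$, a contradiction. ∎

### The splitting

Suppose $\operatorname{char}K=p$, and fix a diagonal order. The cells $(i,j)$ of $X$ are partitioned into diagonals $j-i=\text{const}$. Each of these is the main diagonal of a minor. Let $\mu$ be the product of these minors. Its leading term is the product $\omega$ of all the variables.

Choose a $K^p$-linear projection $K\to K^p$, and let $\rho:K\to K$ be this projection followed by the $p$-th root. Define an additive map $T:S\to S$ by
$$T(\lambda\,\omega^{p-1}u^p)=\rho(\lambda)\,u\qquad(\lambda\in K,\ u\text{ a monomial}),$$
and by $T=0$ on all other terms. Put $\varphi(f)=T(\mu^{p-1}f)$. Checking on terms gives
$$T(f^pg)=f\,T(g),\qquad\text{and hence}\qquad \varphi(f^pg)=f\,\varphi(g).\tag{1}$$
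Since $\rho(1)=1$ and the map $u\mapsto\omega^{p-1}u^p$ preserves the order of monomials,
$$f\text{ has leading term }u^p\ \Longrightarrow\ \varphi(f)\text{ has leading term }u.\tag{2}$$
In particular $\varphi(1)=1$.

**Lemma 2.** *If a minor $M$ of $X$ has more than $r$ columns in $W$, then $\varphi(gM)\in P(W,r)$ for all $g\in S$.*

*Proof.* Let $\delta$ be the top left $r$-minor of $X_W$, with $\delta=1$ if $r=0$. Let $R$ be the rectangle obtained from $X_W$ by deleting its first $r$ rows and first $r$ columns, and let $h$ be its number of cells. Bordering $\delta$ by the row and column of each cell of $R$ gives $(r+1)$-minors $q_1,\dots,q_h\in P(W,r)$. Let $Q$ be the ideal they generate in $S[1/\delta]$.

From any column of $X_W$, subtract the combination of the first $r$ columns of $X_W$ that clears its top $r$ entries. Each remaining entry is $0$ or some $q_k/\delta$. So every column of $X_W$ is a combination of $r$ fixed columns plus a column with entries in $Q$. By multilinearity, *a minor of $X$ with $r+e$ columns in $W$ lies in $Q^e$* for $e\ge0$.

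A diagonal that meets $R$ in $e\ge1$ cells meets $X_W$ in $r+e$ cells, so its minor lies in $Q^e$. The diagonals partition $R$, and therefore $\mu\in Q^h$. Also $M\in Q$. By the pigeonhole principle,
$$\mu^{p-1}gM\in Q^{h(p-1)+1}\subseteq(q_1^p,\dots,q_h^p)\,S[1/\delta].$$
Clearing denominators, $\delta^{pN}\mu^{p-1}gM=\sum_k q_k^pg_k$ for some $N$ and some $g_k\in S$. Applying $T$ and using (1), we get
$$\delta^N\varphi(gM)=\sum_k q_k\,T(g_k)\in P(W,r).$$
The ideal $P(W,r)$ is prime and does not contain $\delta$, so it contains $\varphi(gM)$. ∎

### Conclusion

*Characteristic $p$.* Each generator $[B]$ of $J_{\Gamma_A}$ has more than $r$ columns in $[a_0,a_r]$, for every $r$. By Lemmas 2 and 1, $\varphi$ maps $J_{\Gamma_A}$ into itself. The same holds for $J_{\Gamma^A}$. Since $\Delta$ is semi-closed, $J_\Delta$ is a sum of such ideals, so
$$\varphi(J_\Delta)\subseteq J_\Delta.\tag{3}$$
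By (1), (3) and $\varphi(1)=1$, the map $\varphi$ induces a splitting of the Frobenius map of $S/J_\Delta$. By (2) and (3), $u^p\in\operatorname{in}(J_\Delta)$ implies $u\in\operatorname{in}(J_\Delta)$ for every monomial $u$. Hence $\operatorname{in}(J_\Delta)$ is radical, that is, squarefree.

*Characteristic $0$.* Each graded piece of $J_\Delta$ is the row space of an integer matrix that does not depend on $K$. Its rows list the coefficients of the monomial multiples of the $[A]$ in that degree, and its columns are indexed by the monomials in decreasing order. The monomials of $\operatorname{in}(J_\Delta)$ in that degree are the pivot columns. These are determined by which minors of the integer matrix vanish, so they are the same over $K$ and over $\mathbb F_p$ for all large $p$.

If $u^k\in\operatorname{in}(J_\Delta)$ for a monomial $u$, choose such a $p$ for both degrees $\deg u$ and $k\deg u$. The previous case gives $u\in\operatorname{in}(J_\Delta)$.

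*Radicality.* Let $f\in\sqrt{J_\Delta}$, and let $f_0$ be its normal form modulo $J_\Delta$. If $f_0\ne0$, then a power of $\operatorname{in}(f_0)$ lies in $\operatorname{in}(J_\Delta)$. Hence so does $\operatorname{in}(f_0)$, which is impossible for a normal form. Thus $f\in J_\Delta$. ∎

## 3. Proof of Theorem B

### Part 1

We use Buchberger's criterion in the following form [CLO, Ch. 2, §9]. A finite set $G$ is a Gröbner basis if the S-polynomial of any two of its elements is a linear combination of products $ug$, with $u$ a monomial and $g\in G$, such that $\operatorname{in}(ug)$ is smaller than the lcm of the two leading monomials.

Fix a diagonal order and a monomial $L$. For each facet $A$ with $x_A\mid L$, put $f_A=(L/x_A)[A]$. Write $\equiv$ for congruence modulo the span of the products $u[C]$ with $C\in\Delta$ and $ux_C<L$. It suffices to prove $f_A\equiv f_B$ whenever both are defined. We use induction on the number of positions $i$ with $a_i\ne b_i$, the case $A=B$ being trivial.

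If $A$ and $B$ differ in every position, then $x_Ax_B\mid L$, and the claim follows from
$$x_B[A]-x_A[B]=([A]-x_A)[B]-([B]-x_B)[A].$$

Otherwise they differ in some position $i$ and agree in position $i+1$ or $i-1$. Exchanging $A$ and $B$ if necessary, we have $a_i<b_i<a_{i+1}$ or $a_{i-1}<b_i<a_i$. The set
$$D=A\cup\{b_i\}=\{t_0<\dots<t_{d+1}\}$$
lies in $[a_0,a_d]$, so all its $(d+1)$-subsets are facets. Also $\{t_i,t_{i+1}\}=\{a_i,b_i\}$. Expanding the determinant on the columns $D$ with row $i$ repeated gives
$$\sum_{k=0}^{d+1}(-1)^kx_{it_k}\,[D\setminus t_k]=0.\tag{4}$$
The leading monomials $m_k$ of the summands satisfy
$$\frac{m_{k+1}}{m_k}=\frac{x_{kt_k}\,x_{it_{k+1}}}{x_{it_k}\,x_{kt_{k+1}}}.$$
Since the order is diagonal, $m_0<\dots<m_i=m_{i+1}>\dots>m_{d+1}$. Moreover $m_i=x_{ib_i}x_A$ divides $L$. Multiplying (4) by $L/m_i$ gives $f_A\equiv f_{A'}$, where $A'=D\setminus a_i$. The facet $A'$ agrees with $B$ in one more position than $A$ does, so $f_{A'}\equiv f_B$ by induction. ∎

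### Part 2

Assume that the minors of $\Delta$ form a Gröbner basis for one diagonal order. Then $(x_A:A\in\Delta)$ has the same Hilbert function as $J_\Delta$, so they form a Gröbner basis for every diagonal order.

**Lemma 3.** *Let $A\in\Delta$, $l<d$ and $v=a_l$, with $v+1<a_{l+1}$. Suppose that the companion set*
$$B=\{a_0,\dots,a_l,\ v+1,\dots,v+d-l\}$$
*is a facet. Then raising the entry $a_l$ of $A$ to $v+1$ gives a facet.*

*Proof.* Choose increasing sequences of positive integers $(\alpha_i)$ and $(\beta_j)$ whose consecutive differences are all $2$, except that $\alpha_{l+1}-\alpha_l=\beta_{v+1}-\beta_v=1$. Give $x_{ij}$ the weight $\alpha_i\beta_j$, and refine the weight to a term order.

Any term of a minor can be turned into the diagonal term by steps $x_{ij'}x_{i'j}\mapsto x_{ij}x_{i'j'}$ with $i<i'$ and $j<j'$. Such a step increases the weight by $(\alpha_{i'}-\alpha_i)(\beta_{j'}-\beta_j)\ge1$, with equality only for rows $l,l+1$ and columns $v,v+1$.

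So the order is diagonal, and $[B]$ has exactly one term whose weight is one less than that of its leading term. The minor $[A]$ has no such term, because $v+1\notin A$. The S-polynomial of $[A]$ and $[B]$ therefore has leading monomial
$$\operatorname{lcm}(x_A,x_B)\cdot\frac{x_{l,v+1}\,x_{l+1,v}}{x_{l,v}\,x_{l+1,v+1}} .$$
This monomial must be divisible by $x_C$ for some facet $C$. In a row $i<l$ it uses only column $a_i$, and in row $l$ only column $v+1$. So $c_i=a_i$ for $i<l$, and $c_l=v+1$. In a row $i>l$ it uses column $a_i$ and one other column, which is at most $v+i-l$. Since $c_i\ge v+1+i-l$, we get $c_i=a_i$. ∎

The companion set lies in $[a_0,a_d-1]$. Rotating $X$ by $180^\circ$ gives the mirror statement, which lowers an entry $a_l$ with $l>0$ using a companion in $[a_0+1,a_d]$.

Now let $\Delta$ be traceable. Call an interval *full* if all its $(d+1)$-subsets are facets. For $A\in\Delta$, we prove that $[s,t]=[a_0,a_d]$ is full by induction on $t-s$. This is clear if $t-s=d$.

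Otherwise let $l$ be the first index with $a_l+1<a_{l+1}$. Raise $a_l,a_{l-1},\dots,a_0$ in turn. Each time the companion is the facet $[s,s+d]$, so we reach a facet with endpoints $s+1$ and $t$. By induction $[s+1,t]$ is full. By symmetry so is $[s,t-1]$.

Consequently, for facets inside $[s,t]$, the companion hypothesis of Lemma 3 and of its mirror always holds. Let $C\subseteq[s,t]$ be any $(d+1)$-set, and start from $A$. As long as $a_i<c_i$ for some $i$, raise the last such entry. Then, as long as $a_i>c_i$ for some $i$, lower the first such entry. These moves keep the entries distinct, never raise $a_d$, and never lower $a_0$. They end at $C$, so $C\in\Delta$. ∎

### Part 3

Suppose that $[s,s+d]\notin\Delta$ for some $1\le s\le n-d$. Since $\Delta$ is unit-interval, no facet has both $a_0\le s$ and $a_d\ge s+d$. So each facet lies in $[1,s+d-1]$ or in $[s+1,n]$. Both kinds occur, because $1$ and $n$ lie in facets. The two intervals share only $d-1$ vertices, so facets of different kinds never share $d$ vertices. This contradicts strong connectivity. ∎

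## 4. The remaining main theorems

For completeness we prove Main Theorems IV, I and II of [BSV]. These are condensed forms of the arguments given there, and no new idea is claimed.

A linear or cyclic ordering of the vertices is *tight* if every $d+1$ consecutive vertices form a facet. It is *weak* if every two neighbouring vertices lie in a facet consisting of $d+1$ consecutive vertices. In the language of [BSV], tight and weak linear orderings are the traceable and weakly-traceable labelings. Tight and weak cyclic orderings give Hamiltonian and weakly-Hamiltonian cycles. A *ridge* is a $d$-subset of a facet, and its *degree* is the number of facets containing it.

**Theorem C** (Main Theorem IV). *If $\Delta$ is unit-interval, and deleting any set of at most $d$ vertices leaves a strongly connected $d$-complex, then $\Delta$ has a tight cyclic ordering.*

*Proof.* Let $A$ be a $(d+1)$-set with $a_d-a_0\le2d$. Delete the at most $d$ vertices of $[a_0,a_d]\setminus A$. The remaining complex is unit-interval in the induced order, and $A$ is consecutive in it. By Theorem B(3), $A\in\Delta$.

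Now list the odd vertices in increasing order, followed by the even vertices in decreasing order. Cyclic neighbours differ by at most $2$, so any $d+1$ cyclically consecutive vertices form such a set $A$. ∎

**Theorem D** (Main Theorems I and II). *Let $\Delta$ be traceable, with $n>2d$. Each of the following conditions implies that $\Delta$ has a weak cyclic ordering.*

1. *The ridges $\sigma=[1,d]$ and $\tau=[n-d+1,n]$ satisfy $\deg\sigma+\deg\tau\ge n$.*
2. *Every weak linear ordering is tight, and the ridge degrees $e_1\le e_2\le\cdots$ satisfy $e_{k-d+1}>k$ whenever $d\le k<n/2$.*

*Proof.* (1) The sets
$$N=\{i:\sigma\cup\{i\}\in\Delta\}\subseteq[d+1,n],\qquad N'=\{i:\tau\cup\{i-1\}\in\Delta\}\subseteq[2,n-d+1]$$
lie in $[2,n]$ and have total size at least $n$. So they share an element $i$. The cyclic ordering $1,\dots,i-1,n,n-1,\dots,i$ is then weak. Indeed, the facets $\tau\cup\{i-1\}$ and $\sigma\cup\{i\}$ cover its two junctions. Each of its two segments either equals $\sigma$ or $\tau$, or is a tight path.

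(2) Suppose there is no weak cyclic ordering. Choose a traceable labeling that maximizes $\deg\sigma+\deg\tau$. By (1), after reversing it if necessary, $k=\deg\sigma<n/2$. Also $k\ge e_1>d$. We have $n\notin N$, since otherwise the cyclic ordering $1,\dots,n$ would be weak. So at least $k-d+1$ elements $i\in N$ satisfy $i\le n-d$.

For each such $i$, the linear ordering $i-1,\dots,1,i,\dots,n$ is weak, hence tight. It begins with the ridge $[i-d,i-1]$ and ends with $\tau$. By maximality, $[i-d,i-1]$ has degree at most $k$. Thus $e_{k-d+1}\le k$, a contradiction. ∎

## References

[AV] A. Almousa, K. VandeBogert, *Determinantal facet ideals for smaller minors*, Arch. Math. 118 (2022), 247–256.

[BSV] B. Benedetti, L. Seccia, M. Varbaro, *Hamiltonian paths, unit-interval complexes, and determinantal facet ideals*, Adv. in Appl. Math. 141 (2022), 102407; arXiv:2101.09243.

[BV] W. Bruns, U. Vetter, *Determinantal Rings*, Lecture Notes in Math. 1327, Springer, 1988.

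[CLO] D. Cox, J. Little, D. O'Shea, *Ideals, Varieties, and Algorithms*, 4th ed., Springer, 2015.

[DMN] A. De Stefani, J. Montaño, L. Núñez-Betancourt, *Blowup algebras of determinantal ideals in prime characteristic*, arXiv:2109.00592.

[DMNSV] A. De Stefani, J. Montaño, L. Núñez-Betancourt, L. Seccia, M. Varbaro, *Ladder determinantal varieties and their symbolic blowups*, arXiv:2305.18167.

[H] W. V. D. Hodge, *Some enumerative results in the theory of forms*, Proc. Cambridge Philos. Soc. 39 (1943), 22–30.

[Kh] F. Khosh-Ahang Ghasr, *Gröbner bases for determinantal facet ideals of simplicial complexes*, arXiv:2510.06729.

[K] A. Knutson, *Frobenius splitting, point-counting, and degeneration*, arXiv:0911.4941.

[KV] M. Koley, M. Varbaro, *Gröbner deformation and F-singularities*, arXiv:2107.12116.

[LMP] V. Lakshmibai, V. B. Mehta, A. J. Parameswaran, *Frobenius splittings and blow-ups*, J. Algebra 208 (1998), 101–128.

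[S1] L. Seccia, *Knutson ideals and determinantal ideals of Hankel matrices*, J. Pure Appl. Algebra 225 (2021).

[S2] L. Seccia, *Knutson ideals of generic matrices*, arXiv:2101.06496.

[St] B. Sturmfels, *Gröbner bases and Stanley decompositions of determinantal rings*, Math. Z. 205 (1990), 137–144.
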